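\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[width=16cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\vi}{\mathrm{vi}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\dd x}
\newcommand{\dt}{\dd t}
\newcommand{\dS}{\dd S}
\newcommand{\tdots}{\,\vdots\,}
\newcommand{\wto}{\rightharpoonup}
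\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{A short existence proof for finite-strain\\
poro-visco-elasticity with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of van Oosterhout and Liero on the
existence of weak solutions for quasistatic finite-strain poro-visco-elasticity
with degenerate mobility. The deformation and the chemical potential are
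approximated by a Galerkin method. This leads to a triangular system of ordinary
differential equations with positive concentrations and an exact energy
balance. No time discretization, fixed-point argument, or higher-order
regularization of the diffusion equation is used. A single estimate covers the
three regimes of exponents that were previously distinguished, and compactness
of the concentrations follows from Rellich's theorem at fixed times.
\end{abstract}

\section{Introduction}

A solid that absorbs a fluid may swell far beyond the range of linear
elasticity, and its permeability typically decreases to zero as it dries out.
Models for such materials go back to Biot \cite{Bio41}. At finite strains, their
analysis usually relies on a second-gradient term in the energy. By a result of
Healey and Kr\"omer \cite{HK09}, this term keeps the Jacobian determinant away
from zero. We refer to \cite{MR20} for frame-indifferent viscosity in this
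framework, and to \cite{RT20,Rou21} for diffusion with uniformly positive
definite mobilities.

This paper concerns the following system for a deformation $\chi$ and a
concentration $c\geq0$ on a reference domain $\Omega\subset\R^d$:
\begin{subequations}\label{eq:system}
\begin{align}
-\DIV\big(\sigma_\el(\nabla\chi,c)+\sigma_\vi(\nabla\chi,\nabla\dot\chi,c)
 -\DIV\mfh(\rmD^2\chi)\big)&=f,\\
\dot c-\DIV\big(\calM(\nabla\chi,c)\nabla\mu\big)&=0 .
\end{align}
\end{subequations}
A free energy $\Phi(F,c)$ determines the elastic stress $\sigma_\el=\pl_F\Phi$
and the chemical potential $\mu=\pl_c\Phi$. The viscous stress
$\sigma_\vi=\pl_{\dot F}\zeta$ and the hyperstress $\mfh=\pl_G\scrH$ derive from
potentials $\zeta(F,\dot F,c)$ and $\scrH(G)$. The mobility degenerates like
$\calM\sim c^m$ with $m>0$. The body is clamped on a part $\Gamma_D$ of the
boundary and loaded by a traction $g$ on the rest, and fluid is exchanged
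according to $\calM\nabla\mu\cdot\vec n=\kappa(\mu_\ext-\mu)$.

Existence of weak solutions was established by van Oosterhout and Liero
\cite[Thm.~2.7]{OL23}. The later work \cite{Oos24} on boundedness and
linearization builds on their theorem, and we know of no other proof of it. They
add a term $\eta(-\Delta)^\theta\mu$ with $\theta>d/2$ and discretize in time.
Each time step consists of a minimization problem for $\chi$ and a fixed-point
problem for $\mu$. Uniform bounds are derived from a discrete Gronwall lemma and
a case analysis of the exponents, and the limit is taken for several families of
interpolants by means of Dubinski\u{\i}'s compactness theorem.

Our proof needs none of these steps. It rests on three observations.
\begin{enumerate}[label=(\roman*)]
\item If $\chi$ and $\mu$, rather than $\chi$ and $c$, are taken from
finite-dimensional spaces, then \eqref{eq:system} becomes a triangular system of
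ordinary differential equations. The concentration is positive by construction,
and $\dot\chi$ and $\mu$ are admissible test functions. The only modification is
a vanishing term $\eps_n\dot\mu$, which prevents blow-up of $\mu$.
\item All required powers of $c$ are controlled by the one function
$c^{m/2}+c^{m/2+1+r}$, where $r$ describes the growth of $\pl^2_{cc}\Phi$. The
coupling term is of lower order relative to this function in every regime.
\item The diffusion equation, tested with polynomials, gives weak convergence of
the concentrations at \emph{every} time. Spatial compactness then gives strong
convergence, in the bulk and on the boundary at once.
\end{enumerate}
The result, Theorem~\ref{th:main}, covers all exponents admitted in \cite{OL23}
and some more. Remarks~\ref{rem:compare} and~\ref{rem:mu} compare the two
statements, and record the points at which the formulation in \cite{OL23} has to
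be made precise.

The individual techniques have precedents. Galerkin methods were applied to
large-strain poroelasticity with nondegenerate mobility in \cite{RT20,Rou21}.
The use of $\mu$ as the unknown in order to enforce positivity is the idea of
the boundedness-by-entropy method \cite{Jun15}, which also underlies
\cite{OL23}; a space-time Galerkin version appears in \cite{BPS22}. Adding
$\eps\dot\mu$ is a familiar device for elliptic--parabolic equations of the kind
studied in \cite{AL83}. The argument in (iii) is an elementary instance of the
tightness principle of Rossi and Savar\'e \cite{RS03}. From \cite{OL23} we keep
the idea of bounding $\nabla c^{m/2}$ by expanding $\nabla\mu$, as well as the
identification of the flux through almost everywhere convergence of its
coefficients, for which see also \cite[Lemma~A.3]{FHKM22}.

Section~\ref{sec:setting} contains the hypotheses and the theorem. The Galerkin
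solutions are constructed and estimated in Section~\ref{sec:galerkin}, and
Section~\ref{sec:limit} treats their limit. Two known facts on second-grade
materials, which are quoted in \cite{OL23}, are proved in
Appendix~\ref{sec:tools}, so that only textbook results are used without proof.

\section{Mathematical setting and main result}\label{sec:setting}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain whose boundary is the
disjoint union of $\Gamma_D$ and $\Gamma_N$, where $\Gamma_D$ has positive
surface measure. Given $T>0$, put $Q=(0,T)\times\Omega$ and
$\Sigma=(0,T)\times\pl\Omega$. We write $W^{2,p}_\id$ and $W^{2,p}_0$ for the
maps in $W^{2,p}(\Omega;\R^d)$ that equal $\id$ and $0$ on $\Gamma_D$,
respectively, and $\norm{\cdot}_a$ for the norm of $L^a(\Omega)$. The compact
sets
\[
\sfF_R=\{F\in\R^{d\times d}\mid \abs F\leq R,\ \det F\geq1/R\}
\]
exhaust $\GL^+(d)$. In the following hypotheses, an inequality containing $C_R$
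is required for every $R>0$ and all $F\in\sfF_R$ and $c>0$.

\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*)]
\item\label{A:H} The function $\scrH\in C^1(\R^{d\times d\times d})$ is convex.
For some $p>\max\{d,2\}$ we have $\scrH(G)\geq C^{-1}\abs G^p$ and
$\abs{\mfh(G)}\leq C(1+\abs G^{p-1})$.

\item\label{A:M} The map
$\calM:\GL^+(d)\times[0,\infty)\to\R^{d\times d}_{\mathrm{sym}}$ is continuous,
and for some $m>0$
\[
C_R^{-1}c^m\abs\xi^2\leq\xi\cdot\calM(F,c)\xi\leq C_Rc^m\abs\xi^2
\qquad\text{for all }\xi\in\R^d .
\]

\item\label{A:Phi} The functions $\Phi$ and $\pl_F\Phi$ are continuous on
$\GL^+(d)\times[0,\infty)$, and $\Phi$ is $C^2$ for $c>0$. Moreover,
\begin{gather}
\Phi(F,c)\geq C^{-1}(\det F)^{-q}-C\qquad\text{on }\GL^+(d)\times[0,\infty),
\label{eq:coercive}\\
C_R^{-1}(c^{-1}+c^r)\leq\pl^2_{cc}\Phi(F,c)\leq C_R(c^{-1}+c^r),\qquad
\abs{\pl^2_{Fc}\Phi(F,c)}\leq C_Rc^\alpha,\label{eq:second}
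\end{gather}
with exponents
\begin{equation}\label{eq:exponents}
q\geq\frac{pd}{p-d},\qquad r\geq-1,\qquad m\leq3+r,\qquad
-\frac m2\leq\alpha<1+r .
\end{equation}

\item\label{A:zeta} With $\mathsf C=F^\top F$ and
$\dot{\mathsf C}=F^\top\dot F+\dot F^\top F$, we have
$\zeta(F,\dot F,c)=\frac12\dot{\mathsf C}:\widetilde{\mathbb D}(\mathsf C,c)
\dot{\mathsf C}$, where $\widetilde{\mathbb D}$ is continuous and
$C^{-1}\abs{\dot{\mathsf C}}^2\leq\zeta\leq C\abs{\dot{\mathsf C}}^2$.

\item\label{A:data} The loading
$\ip{\ell,\phi}=\int_\Omega f\cdot\phi\dx+\int_{\Gamma_N}g\cdot\phi\dS$ satisfies
$\ell\in W^{1,\infty}(0,T;H^1(\Omega;\R^d)^*)$. Further,
$0\leq\kappa\in L^\infty(\pl\Omega)$ and $\mu_\ext\in L^2(\Sigma)$.

\item\label{A:init} The initial data $\chi_0\in W^{2,p}_\id$ and
$0\leq c_0\in L^1(\Omega)$ satisfy $\min_{\overline\Omega}\det\nabla\chi_0>0$ and
$\int_\Omega\Phi(\nabla\chi_0,c_0)\dx<\infty$.
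\end{enumerate}
The integrability exponent of the flux will be
\begin{equation}\label{eq:s}
s=\frac{d(m+1+r)+2(2+r)}{d(m+1+r)+2+r}\in(1,2),\qquad s'=\frac{s}{s-1}.
\end{equation}

\begin{Rem}[Comparison of the hypotheses]\label{rem:compare}
All three cases of \cite{OL23} satisfy \eqref{eq:second} and
\eqref{eq:exponents}, since each of them requires $m+2\alpha\geq0$ and the
following holds.
\begin{itemize}
\item Case~I corresponds to $r=-1$. There $1\leq m\leq2=3+r$ and
$\alpha\leq\frac1s-\frac1p-m<0=1+r$.
\item In Case~IIa, $r>-1$, $m\leq3+r$, and $\alpha<\frac{1+r}2<1+r$.
\item In Case~IIb, $r>-1$, $m\leq2<3+r$, and $\alpha<1+r$.
\end{itemize}
In each case \eqref{eq:s} is the exponent $s$ of \cite{OL23}; in Case~II it is
the smaller of the two numbers whose minimum is taken there. We do not need the
conditions $m\geq1$ (Case~I), $m+r\geq0$, and $\int_{\pl\Omega}\kappa\dS>0$, nor
the upper bound on $m+\alpha$ in terms of $p$ and $s$.

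We have written out some hypotheses that are implicit in \cite{OL23}. The bound
on $q$ and the uniformity of \eqref{eq:coercive} in $c$ are used there in Step~1
of the proof of Lemma~3.5. The continuity of $\widetilde{\mathbb D}$, and that
of $\pl_F\Phi$ up to $c=0$, are used in Step~2 of the proof of Proposition~4.1.
The last property follows from \eqref{eq:second} whenever $\alpha>-1$, that is,
in all cases of \cite{OL23} except the endpoint $\alpha=-1$.
\end{Rem}

We collect what we need about $\Phi$. Let $e(c)=c\log(1+c)+c^{2+r}$, which is
convex and superlinear on $[0,\infty)$.

\begin{Lemma}[Properties of the free energy]\label{lem:Phi}
There is an exponent $\gamma\in(0,2+r)$ such that, on $\sfF_R\times[0,\infty)$,
\begin{equation}\label{eq:growth}
C_R^{-1}e(c)-C_R\leq\Phi(F,c)\leq C_R(1+e(c)),\qquad
\abs{\sigma_\el(F,c)}\leq C_R(1+c^\gamma).
\end{equation}
The equation $\mu=\pl_c\Phi(F,c)$ defines a $C^1$ function $c=b(F,\mu)>0$ on
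$\GL^+(d)\times\R$ with $\pl_\mu b>0$. With $\pl_c\Phi(F,0):=-\infty$, the map
$\pl_c\Phi:\GL^+(d)\times[0,\infty)\to[-\infty,\infty)$ is continuous.
\end{Lemma}

\begin{proof}
For $c\leq1$, the bounds \eqref{eq:growth} hold by continuity. For $c\geq1$,
$\pl^2_{cc}\Phi$ is comparable to $e''$; we integrate twice from $1$ and absorb
the affine terms using the superlinearity of $e$. Integrating the bound on
$\pl^2_{Fc}\Phi$ from $1$ gives the stress bound for any $\gamma$ with
$\max\{0,1+\alpha\}<\gamma<2+r$. Finally, $\pl^2_{cc}\Phi\geq1/(C_Rc)$ shows
that $\pl_c\Phi(F,\cdot)$ increases strictly and tends to $-\infty$ at $0$ and
to $+\infty$ at $\infty$, uniformly on $\sfF_R$. The implicit function theorem
gives the regularity of $b$.
\end{proof}

As in \cite[Rem.~2.6]{OL23}, the flux is defined through the chain rule
\begin{equation}\label{eq:chain}
\nabla\mu=\pl^2_{Fc}\Phi(\nabla\chi,c)\,\rmD^2\chi
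 +\pl^2_{cc}\Phi(\nabla\chi,c)\nabla c .
\end{equation}
In terms of $c^{m/2}$, this means
\begin{equation}\label{eq:flux}
\calM(\nabla\chi,c)\nabla\mu:=
\calA(\nabla\chi,c)\,\rmD^2\chi+\calB(\nabla\chi,c)\nabla c^{m/2},
\end{equation}
where $\calA=\calM\,\pl^2_{Fc}\Phi$ and
$\calB=\frac2m c^{1-m/2}\,\pl^2_{cc}\Phi\,\calM$. Since
$\abs\calA\leq C_Rc^{m+\alpha}$ and $\abs\calB\leq C_R(c^{m/2}+c^{m/2+1+r})$
with positive exponents, both coefficients extend continuously by zero to $c=0$.
Boundary values of $c$ are defined through the trace of $c^{m/2}$. We write
$L^2_\kappa(\Sigma)$ for the $L^2$ space of the measure $\kappa\dS\dt$.

\begin{Def}[Weak solution]\label{def:weak}
A pair $(\chi,c)$ with $c\geq0$ is a weak solution if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\chi\in L^\infty(0,T;W^{2,p}_\id)$,
$\dot\chi\in L^2(0,T;H^1(\Omega;\R^d))$, $\chi(0)=\chi_0$, and $\nabla\chi$
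takes values in some $\sfF_R$.
\item $c\in L^\infty(0,T;L\log L(\Omega)\cap L^{2+r}(\Omega))$ is weakly
continuous in $L^1(\Omega)$ with $c(0)=c_0$. Moreover,
$\dot c\in L^s(0,T;W^{1,s'}(\Omega)^*)$ and
\[
c^{\frac m2},\ c^{\frac{m+1+r}2},\ c^{\frac m2+1+r}\in L^2(0,T;H^1(\Omega)).
\]
\item The potential $\mu=\pl_c\Phi(\nabla\chi,c)$, defined almost everywhere on
$Q$ and on $\Sigma$, belongs to $L^2_\kappa(\Sigma)$, and the flux
\eqref{eq:flux} belongs to $L^s(Q;\R^d)$.
\item For all $\phi\in L^2(0,T;W^{2,p}_0)$ and
$\psi\in L^{s'}(0,T;W^{1,s'}(\Omega))$,
\begin{subequations}
\begin{gather}
\int_Q\big(\sigma_\el(\nabla\chi,c)+\sigma_\vi(\nabla\chi,\nabla\dot\chi,c)\big)
 :\nabla\phi+\mfh(\rmD^2\chi)\tdots\rmD^2\phi\dx\dt
 =\int_0^T\ip{\ell,\phi}\dt,\label{eq:weakchi}\\
\int_0^T\ip{\dot c,\psi}\dt+\int_Q\calM(\nabla\chi,c)\nabla\mu\cdot\nabla\psi\dx\dt
 +\int_\Sigma\kappa(\mu-\mu_\ext)\psi\dS\dt=0.\label{eq:weakc}
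\end{gather}
\end{subequations}
\end{enumerate}
\end{Def}

\begin{Rem}[The chemical potential]\label{rem:mu}
This is \cite[Def.~2.5]{OL23}, where the dual of $W^{1,s'}(\Omega)$ is denoted
by $W^{1,s}(\Omega)^*$, with two clarifications. First, $\mu=-\infty$ where
$c=0$. Vacuum has to be allowed, because the system contains the porous medium
equation, for which an initial vacuum persists \cite{Vaz07}.

Second, \cite{OL23} writes $\mu\in L^2(\Sigma)$, whereas its Lemma~3.5 bounds
$\sqrt\kappa\,\mu$. The two conditions agree if $\inf\kappa>0$. In general the
weight cannot be omitted. To see this, take $\Omega=(0,1)^d$, $\calM=cI$,
$\Phi=\abs F+(\det F)^{-q}+c\log c-c$, and $c_0=0$, $\mu_\ext=0$. Let $\kappa$ be
the indicator function of $\{x_1=0\}$. This belongs to Case~I with
$\alpha=-\frac12$ and $p\geq6$, and here $\mu=\log c$ and
$\calM\nabla\mu=\nabla c$. Testing \eqref{eq:weakc} with
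$\mathrm e^{-\lambda^2t}\cosh(\lambda x_1)$ gives
\[
\lambda\sinh\lambda\int_0^T\!\!\int_{\{x_1=1\}}\mathrm e^{-\lambda^2t}c\dS\dt
\leq\norm{\kappa\mu}_{L^1(\Sigma)} .
\]
For small $\tau>0$ and $\lambda=1/(2\tau)$, the mean of $c$ over
$(0,\tau)\times\{x_1=1\}$ is therefore at most $C\mathrm e^{-1/(4\tau)}$. By
Jensen's inequality, the integral of $\mu$ over this set is at most
$\tau\log C-\frac14$. This does not tend to zero with $\tau$, so
$\mu\notin L^1(\Sigma)$.
\end{Rem}

\begin{Th}[Existence of weak solutions]\label{th:main}
Under \ref{A:H}--\ref{A:init} there is a weak solution in the sense of
Definition~\ref{def:weak}.
\end{Th}

\section{Galerkin approximation in the chemical potential}\label{sec:galerkin}

From now on, constants $C$ do not depend on $n\in\N$ or on time. Extend $c_0$ by
zero, mollify it at scale $1/n$, and add $1/n$. This gives smooth functions
$c_0^n\geq1/n$ with $c_0^n\to c_0$ in $L^1(\Omega)$. By \eqref{eq:growth} and
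Jensen's inequality, $\int_\Omega\Phi(\nabla\chi_0,c_0^n)\dx\leq C$. Set
\[
\mu_0^n=\pl_c\Phi(\nabla\chi_0,c_0^n)\in W^{1,p}(\Omega),\qquad
\eps_n=\frac{1}{n(1+\norm{\mu_0^n}_2^2)} .
\]
Let $W_n\subset W^{1,p}(\Omega)\subset C(\overline\Omega)$ be spanned by
$\mu_0^n$ and the polynomials of degree at most $n$. Let
$V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $W^{2,p}_0$ with
dense union.

We look for absolutely continuous curves $\chi_n(t)\in\chi_0+V_n$ and
$\mu_n(t)\in W_n$, starting at $\chi_0$ and $\mu_0^n$, such that with
\begin{gather*}
c_n=b(\nabla\chi_n,\mu_n),\qquad J_n=\calM(\nabla\chi_n,c_n)\nabla\mu_n,\\
S_n=\sigma_\el(\nabla\chi_n,c_n)+\sigma_\vi(\nabla\chi_n,\nabla\dot\chi_n,c_n)
\end{gather*}
we have, for almost every $t$ and all $\phi\in V_n$ and $\psi\in W_n$,
\begin{subequations}\label{eq:gal}
\begin{gather}
\int_\Omega S_n:\nabla\phi+\mfh(\rmD^2\chi_n)\tdots\rmD^2\phi\dx=\ip{\ell,\phi},
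\label{eq:galchi}\\
\int_\Omega(\dot c_n+\eps_n\dot\mu_n)\psi+J_n\cdot\nabla\psi\dx
 +\int_{\pl\Omega}\kappa(\mu_n-\mu_\ext)\psi\dS=0.\label{eq:galc}
\end{gather}
\end{subequations}
The state space is the finite-dimensional open set
\[
U_n=\{\chi\in\chi_0+V_n\mid\det\nabla\chi>0\text{ on }\overline\Omega\}\times W_n .
\]
For a state in $U_n$, the function $c_n$ lies in $W^{1,p}(\Omega)$ and is bounded
away from zero. Hence \eqref{eq:chain} and \eqref{eq:flux} hold by the ordinary
chain rule. Note also that $c_n(0)=c_0^n$.

\begin{Lemma}[Existence of Galerkin solutions]\label{lem:ode}
System \eqref{eq:gal} has a solution that either exists on $[0,T]$ or leaves
every compact subset of $U_n$.
\end{Lemma}

\begin{proof}
Equation \eqref{eq:galchi} is a linear system for $\dot\chi_n$. Its matrix is
that of the quadratic form
$\phi\mapsto2\int_\Omega\zeta(\nabla\chi_n,\nabla\phi,c_n)\dx$, which is positive
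definite on $V_n$ by \ref{A:zeta} and Lemma~\ref{lem:korn}. Thus $\dot\chi_n$ is
a continuous function of $(t,\chi_n,\mu_n)$. After inserting
$\dot c_n=\pl_Fb:\nabla\dot\chi_n+\pl_\mu b\,\dot\mu_n$, equation \eqref{eq:galc}
becomes a linear system for $\dot\mu_n$, with the positive definite form
$\psi\mapsto\int_\Omega(\pl_\mu b+\eps_n)\psi^2\dx$.

So \eqref{eq:gal} is an explicit ordinary differential equation on $U_n$. Its
right-hand side is measurable in $t$, continuous in the state, and bounded on
compact subsets of $U_n$ by a multiple of the integrable function
$1+\norm{\mu_\ext(t)}_{L^2(\pl\Omega)}$. The claim is Carath\'eodory's existence
and continuation theorem \cite[Sect.~I.5]{Hal80}.
\end{proof}

\begin{Lemma}[Energy-dissipation estimate]\label{lem:energy}
The solution exists on $[0,T]$, and $\nabla\chi_n$ takes values in a set $\sfF_R$
independent of $n$. Moreover,
\begin{subequations}
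\begin{gather}
\sup_{t\in[0,T]}\Big(\norm{\chi_n(t)}_{W^{2,p}}+\int_\Omega e(c_n(t))\dx
 +\eps_n\norm{\mu_n(t)}_2^2\Big)\leq C,\label{eq:sup}\\
\norm{\dot\chi_n}_{L^2(0,T;H^1)}+\norm{c_n^{m/2}\nabla\mu_n}_{L^2(Q)}
 +\norm{\mu_n}_{L^2_\kappa(\Sigma)}\leq C.\label{eq:diss}
\end{gather}
\end{subequations}
\end{Lemma}

\begin{proof}
We omit the index $n$ and introduce
\begin{align*}
\calE(t)&=\int_\Omega\Phi(\nabla\chi,c)+\scrH(\rmD^2\chi)+\tfrac\eps2\mu^2\dx,\\
\calD(t)&=\int_0^t\Big(\int_\Omega2\zeta(\nabla\chi,\nabla\dot\chi,c)
 +J\cdot\nabla\mu\dx+\int_{\pl\Omega}\kappa\mu^2\dS\Big)\dt' .
\end{align*}
The energy is a $C^1$ function of the state in $U_n$. It is bounded below by
\eqref{eq:coercive}, and $\calE(0)\leq C$ by the choice of $c_0^n$ and $\eps_n$.
Taking $\phi=\dot\chi$ and $\psi=\mu$ in \eqref{eq:gal} and adding, we obtain the
balance
\begin{equation}\label{eq:balance}
\calE(t)+\calD(t)=\calE(0)+\big[\ip{\ell,\chi}\big]_0^t
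 -\int_0^t\ip{\dot\ell,\chi}\dt'
 +\int_0^t\!\!\int_{\pl\Omega}\kappa\mu\mu_\ext\dS\dt' .
\end{equation}
By \ref{A:zeta}, $\pl_t\abs{\nabla\chi}^2=\tr\dot{\mathsf C}\leq C\zeta^{1/2}$.
Integrating this and using Poincar\'e's inequality for $\chi-\id$ gives
\[
\sup_{t'\leq t}\norm{\chi(t')}_{H^1}^2\leq C\big(1+\calD(t)^{1/2}\big).
\]
Hence the right-hand side of \eqref{eq:balance} is at most
$C(1+\calD(t)^{1/2})$, and therefore $\calE(t)+\calD(t)\leq C$.

By \ref{A:H} and \eqref{eq:coercive}, this bounds $\norm{\chi(t)}_{W^{2,p}}$,
$\int_\Omega(\det\nabla\chi(t))^{-q}\dx$, and $\eps\norm{\mu(t)}_2^2$.
Lemma~\ref{lem:HK} now provides the set $\sfF_R$. In particular, the solution
stays in a compact subset of $U_n$, so it exists on $[0,T]$. The remaining bounds
follow from \eqref{eq:growth}, Lemma~\ref{lem:korn}, and \ref{A:M}.
\end{proof}

\begin{Lemma}[A priori estimates]\label{lem:apriori}
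For every $\beta\in[\frac m2,\frac m2+1+r]$,
\[
\norm{c_n^\beta}_{L^2(0,T;H^1)}+\norm{J_n}_{L^s(Q)}\leq C .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1.} We fix $t$, omit $n$, and put $w=c^{m/2}+c^{m/2+1+r}$. Then
$c^\beta\leq w$ and $\abs{\nabla c^\beta}\leq C\abs{\nabla w}$, so it is enough
to estimate $w$. By \eqref{eq:second} and \eqref{eq:chain},
\[
\abs{\nabla w}\leq Cc^{m/2}\,\pl^2_{cc}\Phi\,\abs{\nabla c}
\leq Cc^{m/2}\abs{\nabla\mu}+Cc^{m/2+\alpha}\abs{\rmD^2\chi}.
\]
Since $0\leq\frac m2+\alpha<\frac m2+1+r$, we have
$c^{m/2+\alpha}\leq\delta w+C_\delta$ for each $\delta>0$. H\"older's inequality,
\eqref{eq:sup}, and the embedding $H^1(\Omega)\subset L^{2p/(p-2)}(\Omega)$ yield
\[
\norm{\nabla w}_2\leq C\norm{c^{m/2}\nabla\mu}_2+C\delta\norm w_{H^1}+C_\delta .
\]
As $\norm c_1\leq C$, we have $w\leq C$ on a set of measure at least
$\abs\Omega/2$. Poincar\'e's inequality thus gives
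$\norm w_{H^1}\leq C(1+\norm{\nabla w}_2)$. For small $\delta$ we conclude that
\[
\norm w_{H^1}\leq C\big(1+\norm{c^{m/2}\nabla\mu}_2\big),
\]
and the right-hand side is bounded in $L^2(0,T)$ by \eqref{eq:diss}.

\emph{Step 2.} Let $u=c^{m/2}$, $a=\frac{2(2+r)}{m+1+r}$, and
$\vartheta=2+\frac{2a}d$. Then $a\geq1$ because $m\leq3+r$, and $\norm u_a\leq C$
by \eqref{eq:sup} because $am/2\leq2+r$. The Gagliardo--Nirenberg inequality
\[
\norm u_\vartheta^\vartheta\leq C\norm u_{H^1}^2\norm u_a^{2a/d}
\]
and Step~1 bound $u$ in $L^\vartheta(Q)$. Since
$\abs J\leq Cu\,\abs{c^{m/2}\nabla\mu}$ and $\frac1s=\frac1\vartheta+\frac12$,
the bound on $J$ follows from \eqref{eq:diss}.
\end{proof}

\section{Limit passage \texorpdfstring{$n\to\infty$}{in n}}\label{sec:limit}

The next proposition completes the proof of Theorem~\ref{th:main}.

\begin{Prop}[Limit passage]\label{prop:limit}
A subsequence of $(\chi_n,c_n)$ converges almost everywhere in $Q$ to a weak
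solution.
\end{Prop}

\begin{proof}
\emph{Step 1. Weak limits.} The embedding
$W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ is compact. By
Lemmas~\ref{lem:energy} and~\ref{lem:apriori} and the Arzel\`a--Ascoli theorem,
we may therefore assume that
\begin{alignat*}{2}
\chi_n&\to\chi&&\text{in }C([0,T];C^1(\overline\Omega))
 \text{ and weakly* in }L^\infty(0,T;W^{2,p}),\\
\dot\chi_n&\wto\dot\chi&&\text{in }L^2(0,T;H^1),\\
\mfh(\rmD^2\chi_n)&\wto h\qquad&&\text{weakly* in }L^\infty(0,T;L^{p'}(\Omega)),\\
(J_n,\mu_n)&\wto(J,\mu_*)\qquad&&\text{in }L^s(Q)\times L^2_\kappa(\Sigma).
\end{alignat*}
In particular, $\chi$ satisfies Definition~\ref{def:weak}(i).

Fix $t\in[0,T]$. By \eqref{eq:sup} and the Dunford--Pettis theorem, the functions
$c_n(t)$ lie in the weakly compact subset
$\{z\geq0\mid\int_\Omega e(z)\dx\leq C\}$ of $L^1(\Omega)$. Also
$\norm{\eps_n\mu_n}_2\leq C\eps_n^{1/2}\to0$ at all times. We integrate
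\eqref{eq:galc} over $(0,t)$ and find that every weak cluster point $c(t)$ of
$c_n(t)$ satisfies
\begin{equation}\label{eq:moments}
\int_\Omega(c(t)-c_0)\psi\dx=-\int_0^t\Big(\int_\Omega J\cdot\nabla\psi\dx
 +\int_{\pl\Omega}\kappa(\mu_*-\mu_\ext)\psi\dS\Big)\dt'
\end{equation}
for all polynomials $\psi$. This determines $c(t)$. Hence, with no further
extraction,
\begin{equation}\label{eq:everyt}
c_n(t)\wto c(t)\quad\text{in }L^1(\Omega)\qquad\text{for every }t\in[0,T].
\end{equation}
The curve $c$ lies in the same weakly compact set, and its moments are continuous
by \eqref{eq:moments}. So it is weakly continuous, and $c(0)=c_0$.

\medskip
\emph{Step 2. Strong convergence.} Put $u_n=c_n^{m/2}$, $u=c^{m/2}$, and
$Y=L^2(\Omega)\times L^2(\pl\Omega)$. The map $v\mapsto(v,v|_{\pl\Omega})$ embeds
$H^1(\Omega)$ compactly into $Y$.

Suppose that, for some $t$, a subsequence of $u_n(t)$ is bounded in $H^1$. Each
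of its weak cluster points $v$ is an almost everywhere limit along a further
subsequence, so \eqref{eq:everyt} forces $v^{2/m}=c(t)$. Thus the bounded
subsequence converges to $u(t)$, weakly in $H^1$ and strongly in $Y$.

It follows that $\norm{u(t)}_{H^1}\leq\liminf_n\norm{u_n(t)}_{H^1}$, and so
$u\in L^2(0,T;H^1)$ by Fatou's lemma. Therefore
$\delta_n(t)=\norm{u_n(t)-u(t)}_Y$ is bounded in $L^2(0,T)$. For $L>0$ let
$I_n=\{t\mid\norm{u_n(t)}_{H^1}\leq L\}$. By the previous paragraph,
$\delta_n1_{I_n}\to0$ pointwise, and hence in $L^1(0,T)$. The complement of $I_n$
has measure at most $C/L^2$, so by the Cauchy--Schwarz inequality
\[
\limsup_{n\to\infty}\int_0^T\delta_n\dt\leq C/L .
\]
Letting $L\to\infty$, we get $u_n\to u$ in $L^1(0,T;Y)$. After one more
extraction,
\begin{equation}\label{eq:ae}
c_n\to c\qquad\text{almost everywhere in $Q$ and on $\Sigma$}.
\end{equation}
Together with Lemma~\ref{lem:apriori}, this gives $c_n^\beta\wto c^\beta$ in
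$L^2(0,T;H^1)$ for all $\beta\in[\frac m2,\frac m2+1+r]$.

\medskip
\emph{Step 3. The diffusion equation.} By \eqref{eq:ae} and Lemma~\ref{lem:Phi},
$\mu_n\to\mu=\pl_c\Phi(\nabla\chi,c)$ almost everywhere on $\Sigma$. Fatou's
lemma gives $\mu\in L^2_\kappa(\Sigma)$, and the weak limit $\mu_*$ agrees with
the pointwise limit $\mu$ in this space.

By Egorov's theorem, outside a subset of $Q$ of arbitrarily small measure, $c$ is
bounded and the coefficients $\calA(\nabla\chi_n,c_n)$ and
$\calB(\nabla\chi_n,c_n)$ converge uniformly. Since $\rmD^2\chi_n$ and
$\nabla u_n$ converge weakly in $L^2(Q)$, formula \eqref{eq:flux} for $J_n$
passes to the limit there. Hence $J=\calM(\nabla\chi,c)\nabla\mu$ almost
everywhere.

As $s<2<s'$, the bracket in \eqref{eq:moments} defines an element of
$L^s(0,T;W^{1,s'}(\Omega)^*)$. Polynomials are dense in $W^{1,s'}(\Omega)$, so
\eqref{eq:moments} says that this element is $-\dot c$. This proves
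\eqref{eq:weakc} and completes Definition~\ref{def:weak}(ii) and (iii).

\medskip
\emph{Step 4. The mechanical equation.} By \eqref{eq:growth} and \eqref{eq:sup},
$\sigma_\el(\nabla\chi_n,c_n)$ is bounded in
$L^\infty(0,T;L^{(2+r)/\gamma}(\Omega))$ with $(2+r)/\gamma>1$. By \eqref{eq:ae}
it converges in $L^1(Q)$. The viscous stress is linear in $\nabla\dot\chi_n$,
with uniformly bounded coefficients that converge almost everywhere, so it
converges weakly in $L^2(Q)$. Thus $S_n\wto S$ in $L^1(Q)$, where
\[
S=\sigma_\el(\nabla\chi,c)+\sigma_\vi(\nabla\chi,\nabla\dot\chi,c)
\in L^2(0,T;L^1(\Omega)).
\]
From \eqref{eq:galchi} we obtain
\begin{equation}\label{eq:limchi}
\int_QS:\nabla\phi+h\tdots\rmD^2\phi\dx\dt=\int_0^T\ip{\ell,\phi}\dt,
\end{equation}
first for $\phi\in L^\infty(0,T;V_k)$ with $k$ fixed, and then by density for all
$\phi\in L^2(0,T;W^{2,p}_0)$.

We identify $h$ by Minty's argument. Test \eqref{eq:galchi} with $\chi_n-\chi_0$
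and \eqref{eq:limchi} with $\chi-\chi_0$. Because $\chi_n$ and $\nabla\chi_n$
converge uniformly, comparing the two identities gives
\[
\int_Q\mfh(\rmD^2\chi_n)\tdots\rmD^2\chi_n\dx\dt\to\int_Qh\tdots\rmD^2\chi\dx\dt .
\]
The monotonicity of $\mfh$ then implies
$\int_Q(h-\mfh(G))\tdots(\rmD^2\chi-G)\dx\dt\geq0$ for every
$G\in L^p(Q;\R^{d\times d\times d})$. Take $G=\rmD^2\chi-\lambda G'$ with $G'$
arbitrary, divide by $\lambda>0$, and let $\lambda\to0$. We get
$h=\mfh(\rmD^2\chi)$, so \eqref{eq:limchi} is \eqref{eq:weakchi}.
\end{proof}

\appendix
\section{Tools}\label{sec:tools}

The first lemma and its proof are due to Healey and Kr\"omer \cite{HK09}; see
also \cite[Thm.~3.1]{MR20}.

\begin{Lemma}[Lower bound for the determinant]\label{lem:HK}
Let $p>d$ and $q\geq pd/(p-d)$. For each $K>0$ there is $\delta>0$ such that
$\det\nabla\chi\geq\delta$ on $\overline\Omega$ whenever $\det\nabla\chi>0$ on
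$\overline\Omega$ and
$\norm\chi_{W^{2,p}}+\int_\Omega(\det\nabla\chi)^{-q}\dx\leq K$.
\end{Lemma}

\begin{proof}
The function $\det\nabla\chi$ is H\"older continuous with exponent
$\lambda=1-d/p$ and a constant $L=L(K)$. Let $\delta_0$ be its minimum. The
domain contains a cone of fixed height $\rho_0$ and fixed opening with vertex at
a minimum point. Hence
\[
\int_0^{\rho_0}(\delta_0+L\rho^\lambda)^{-q}\rho^{d-1}\dd\rho\leq CK .
\]
Since $\lambda q\geq d$, the left-hand side tends to infinity as $\delta_0\to0$.
\end{proof}

The second lemma is a special case of the Korn inequalities of Neff \cite{Nef02}
and Pompe \cite{Pom03}, in the uniform form of \cite[Cor.~3.4]{MR20}. Here the
coefficient is a gradient, so the usual argument for curvilinear coordinates
\cite{Cia05} applies.

\begin{Lemma}[Korn's inequality]\label{lem:korn}
Let $p>\max\{d,2\}$. For each $K>0$ there is $C>0$ such that
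\[
\norm v_{H^1}\leq C\norm{\sym(\nabla\chi^\top\nabla v)}_2
\]
for all $v\in H^1(\Omega;\R^d)$ vanishing on $\Gamma_D$ and all
$\chi\in W^{2,p}_\id$ with $\norm\chi_{W^{2,p}}\leq K$ and
$\det\nabla\chi\geq1/K$.
\end{Lemma}

\begin{proof}
For $z=\nabla\chi^\top v$ we have
$\abs{\nabla z-\nabla\chi^\top\nabla v}\leq\abs{\rmD^2\chi}\abs v$. The classical
Korn inequality $\norm{\nabla z}_2\leq C(\norm{\sym\nabla z}_2+\norm z_2)$ thus
gives
\begin{equation}\label{eq:garding}
\norm v_{H^1}\leq C(K)\big(\norm{\sym(\nabla\chi^\top\nabla v)}_2
 +\norm v_{2p/(p-2)}\big).
\end{equation}
Suppose the claim fails. Then there are admissible $\chi_j$ and $v_j$ with
$\norm{v_j}_{H^1}=1$ and $\sym(\nabla\chi_j^\top\nabla v_j)\to0$ in $L^2$. Along
a subsequence, $\chi_j\to\chi$ in $C^1(\overline\Omega)$, and $v_j\to v$ weakly
in $H^1$ and strongly in $L^{2p/(p-2)}$. Then
$\sym(\nabla\chi^\top\nabla v)=0$, and $v\neq0$ by \eqref{eq:garding}.

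Locally, $\chi$ is a $C^1$ diffeomorphism and $v\circ\chi^{-1}$ has vanishing
symmetric gradient. So $v=A\chi+a$ with a skew-symmetric matrix $A$ and a vector
$a$ that are locally constant, hence constant on $\Omega$. Consequently $Ax+a=0$
for almost every $x\in\Gamma_D$. A nonzero skew-symmetric matrix has rank at
least two, while $\Gamma_D$ has positive surface measure. Therefore $A=0$ and
$a=0$, contradicting $v\neq0$.
\end{proof}

\begin{thebibliography}{FHKM22}

\bibitem[AL83]{AL83}
H.~W. Alt and S.~Luckhaus.
Quasilinear elliptic-parabolic differential equations.
\emph{Math. Z.} 183 (1983), 311--341.

\bibitem[Bio41]{Bio41}
M.~A. Biot.
General theory of three-dimensional consolidation.
\emph{J. Appl. Phys.} 12 (1941), 155--164.

\bibitem[BPS22]{BPS22}
M.~Braukhoff, I.~Perugia, and P.~Stocker.
An entropy structure preserving space-time formulation for cross-diffusion
systems: analysis and Galerkin discretization.
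\emph{SIAM J. Numer. Anal.} 60 (2022). arXiv:2006.13069.

\bibitem[Cia05]{Cia05}
P.~G. Ciarlet.
\emph{An Introduction to Differential Geometry with Applications to Elasticity}.
Springer, 2005.

\bibitem[FHKM22]{FHKM22}
J.~Fischer, K.~Hopf, M.~Kniely, and A.~Mielke.
Global existence analysis of energy-reaction-diffusion systems.
\emph{SIAM J. Math. Anal.} 54 (2022), 220--267.

\bibitem[Hal80]{Hal80}
J.~K. Hale.
\emph{Ordinary Differential Equations}. 2nd ed., Krieger, 1980.

\bibitem[HK09]{HK09}
T.~J. Healey and S.~Kr\"omer.
Injective weak solutions in second-gradient nonlinear elasticity.
\emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.

\bibitem[J\"un15]{Jun15}
A.~J\"ungel.
The boundedness-by-entropy method for cross-diffusion systems.
\emph{Nonlinearity} 28 (2015), 1963--2001.

\bibitem[MR20]{MR20}
A.~Mielke and T.~Roub\'{\i}\v{c}ek.
Thermoviscoelasticity in Kelvin--Voigt rheology at large strains.
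\emph{Arch. Ration. Mech. Anal.} 238 (2020), 1--45.

\bibitem[Nef02]{Nef02}
P.~Neff.
On Korn's first inequality with non-constant coefficients.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002), 221--243.

\bibitem[OL23]{OL23}
W.~J.~M. van Oosterhout and M.~Liero.
Finite-strain poro-visco-elasticity with degenerate mobility.
arXiv preprint, June 2023 (our numbering refers to this version);
\emph{Z. Angew. Math. Mech.} 104 (2024).

\bibitem[Oos24]{Oos24}
W.~J.~M. van Oosterhout.
Linearization of finite-strain poro-visco-elasticity with degenerate mobility.
arXiv:2408.15151, 2024.

\bibitem[Pom03]{Pom03}
W.~Pompe.
Korn's first inequality with variable coefficients and its generalization.
\emph{Comment. Math. Univ. Carolin.} 44 (2003), 57--70.

\bibitem[Rou21]{Rou21}
T.~Roub\'{\i}\v{c}ek.
Cahn--Hilliard equation with capillarity in actual deforming configurations.
\emph{Discrete Contin. Dyn. Syst. Ser. S} 14 (2021). arXiv:1904.00109.

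\bibitem[RS03]{RS03}
R.~Rossi and G.~Savar\'e.
Tightness, integral equicontinuity and compactness for evolution problems in
Banach spaces.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 2 (2003), 395--431.

\bibitem[RT20]{RT20}
T.~Roub\'{\i}\v{c}ek and G.~Tomassetti.
Dynamics of charged elastic bodies under diffusion at large strains.
\emph{Discrete Contin. Dyn. Syst. Ser. B} 25 (2020). arXiv:1908.01811.

\bibitem[V\'az07]{Vaz07}
J.~L. V\'azquez.
\emph{The Porous Medium Equation: Mathematical Theory}.
Oxford University Press, 2007.

\end{thebibliography}
\end{document}
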